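\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sphere}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Selections avoiding $Z_n$-sets and the\\ Chogoshvili--Pontrjagin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n\ge2$ we construct an $n$-dimensional compactum in $\R^{8n-5}$ which can be pushed off every affine plane of codimension two by an arbitrarily small move. So no lower bound on the dimension forces a stable intersection with a plane of codimension greater than one. We also show that every compactum of finite dimension $n\ge3$, in particular the $n$-cell, has an embedding which violates the Chogoshvili--Pontrjagin conjecture. Both results rest on a uniform version of the Gutev--Valov theorem on selections avoiding $Z_n$-sets.

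\medskip\noindent\textbf{2020 Mathematics Subject Classification:} 54F45, 55M10, 54C65, 54F15.

\medskip\noindent\textbf{Key words:} Continuous selection, $Z_n$-set, stable intersection, hereditarily indecomposable continuum, Bing map.
\end{abstract}

\section{Introduction}

The dimension of a compact subset of a Euclidean space can be read off from the sets which it is unable to avoid. A compactum $Y\subset\R^m$ is \emph{removable} from a set $P\subset\R^m$ if for every $\varepsilon>0$ there is a map $e:Y\to\R^m\setminus P$ with $|e(y)-y|<\varepsilon$ for all $y\in Y$. Here and below, a \emph{compactum} is a compact metrizable space, and \emph{maps} are single-valued and continuous. The next characterization goes back to Alexandroff, see \cite{alex,chog}.

\begin{theorem}[Alexandroff]\label{th:alex}
Let $1\le k\le m$. A compactum $Y\subset\R^m$ has $\dim(Y)<k$ if and only if it is removable from every compact polyhedron of dimension at most $m-k$ in $\R^m$.
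\end{theorem}

In 1938 Chogoshvili \cite{chog} claimed that the polyhedra can be replaced by \emph{planes}, i.e.\ affine subspaces. In other words, a $k$-dimensional compactum in $\R^m$ should be non-removable from some plane of codimension $k$. His proof has a gap, and the statement became known as the Chogoshvili--Pontrjagin conjecture, see \cite{ad}.

Three results describe the state of this problem. Sternfeld \cite{stern} found compacta of arbitrary finite dimension which are removable from the planes of codimension two \emph{parallel to the coordinate planes} (see also \cite{ad,ls}). Dranishnikov \cite{dran} disproved the conjecture itself by a \emph{two-dimensional} compactum in $\R^4$ which is removable from all planes of codimension two. In the positive direction, Dobrowolski, Levin and Rubin \cite{dlr} proved the conjecture for two-dimensional $LC^1$ compacta, hence for all embedded $2$-cells.

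Two questions remain which, to our knowledge, have not been answered. Does any weaker form of the conjecture survive, that is, must a compactum of sufficiently large dimension be non-removable from some plane of codimension two? And does the conjecture hold for cells, or for absolute neighbourhood retracts, of dimension at least three? We answer both in the negative. The first answer is our main result.

\begin{theorem}\label{th:main}
Let $n\ge2$ and $m\ge 8n-5$. Then there is a compactum $Y\subset\R^m$, with $\dim(Y)=n$, which is removable from every plane of codimension at least two.
\end{theorem}

The codimension is the best possible. Indeed, a compactum of positive dimension contains a non-degenerate continuum, and it is not removable from a hyperplane strictly separating two points of that continuum.

In the second answer, the topological type of the example is prescribed.

\begin{theorem}\label{th:embed}
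Let $n\ge2$ and $m\ge3n+7$. Then every compactum $X$, with $\dim(X)\le n$, has an embedding in $\R^m$ whose image is removable from every plane of codimension at least $\lfloor n/2\rfloor+2$.
\end{theorem}

Since $\lfloor n/2\rfloor+2\le n$ for $n\ge3$, every compactum of finite dimension at least three is homeomorphic to a counterexample to the conjecture.

From Sternfeld \cite{stern} we borrow the idea of factoring the projections through monotone quotients of a hereditarily indecomposable continuum. The difficulty is to handle all directions at once. We regard the permitted perturbations of a map as selections for a mapping whose values are linear subspaces, and we obtain general position by the method of Gutev and Valov \cite{gv}, namely by selections avoiding $Z_n$-sets. This gives estimates which depend neither on the number of the directions nor on the angles between them, and so it allows a passage to the limit.

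The uniform selection theorem is proved in Section 2. In Section 3 it is turned into a perturbation theorem for maps with restricted projections. Theorem \ref{th:main} is obtained in Section 4, and Theorem \ref{th:embed} in Section 5.

\section{Selections with uniformly separated images}

We write $C(X,\R^m)$ for the Banach space of maps from a compactum $X$ to $\R^m$, with the supremum norm $\|\cdot\|$. The distance from a set to the empty set is $+\infty$.

A set-valued mapping $\varphi$ from $Z$ to $\R^m$ is \emph{l.s.c.}\ if $\{z:\varphi(z)\cap U\ne\emptyset\}$ is open whenever $U\subset\R^m$ is open. A \emph{selection} for $\varphi$ is a map $v$ with $v(z)\in\varphi(z)$ for all $z\in Z$. A closed subset $F$ of a metric space $E$ is a \emph{$Z_p$-set} in $E$ if every map of the $p$-cell into $E$ is a uniform limit of maps into $E\setminus F$. Countable unions of $Z_p$-sets are \emph{$\sigma Z_p$-sets}. We need the following case of \cite[Theorem 1.2]{gv}; the connectivity hypotheses of that theorem hold automatically for convex sets.

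\begin{theorem}[\cite{gv}]\label{th:gv}
Let $M$ be a compactum, with $\dim(M)\le p$, and let $\varphi$ be an l.s.c.\ mapping from $M$ to the non-empty closed convex subsets of $\R^m$. Let $\psi$ be a set-valued mapping whose graph is $F_\sigma$ in $M\times\R^m$, and such that $\psi(a)\cap\varphi(a)$ is a $\sigma Z_p$-set in $\varphi(a)$ for every $a\in M$. Then every selection for $\varphi$ is a uniform limit of selections $v$ with $v(a)\notin\psi(a)$ for all $a\in M$.
\end{theorem}

By a \emph{field of codimension $\le c$} on $Z$ we mean an l.s.c.\ mapping whose values are linear subspaces of $\R^m$ of codimension at most $c$. The aim of this section is the following result. Its point is that $\kappa$ depends only on $m$, $p$ and $c$.

\begin{theorem}\label{th:uniform}
Let $p,c\ge1$ and $m>2(p+c)$. Then there is $\kappa>0$ with the following property. Let $Z$ be a compactum, with $\dim(Z)\le p$, let $L$ be a field of codimension $\le c$ on $Z$, and let $A,B\subset Z$ be disjoint closed sets. Then for every $h\in C(Z,\R^m)$ and $\varepsilon>0$ there is a selection $v$ for $L$ such that
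\[
\|v\|\le\varepsilon\quad\text{and}\quad
\dist\big((h+v)(A),(h+v)(B)\big)\ge\kappa\varepsilon .
\]
\end{theorem}

We will reduce all instances of this problem to a single compact one. Three lemmas are needed for this, of which the first is well known.

\begin{lemma}\label{lm:lift}
For every compactum $K$ there are a compactum $M$, with $\dim(M)\le p$, and a map $\tau:M\to K$ such that every map into $K$ from a compactum $Z$, with $\dim(Z)\le p$, has the form $\tau\circ\ell$ for some map $\ell:Z\to M$.
\end{lemma}

\begin{proof}
Consider all maps into $K$ whose domains are closed subsets of the Hilbert cube of dimension at most $p$. Let $D$ be the topological sum of the domains, one for each map. Then $D$ is metrizable and $\dim(D)\le p$, so its \v Cech--Stone compactification has dimension at most $p$. The natural map $D\to K$ extends over this compactification. By Marde\v si\'c's factorization theorem \cite{mard}, the extension factors through a compact metrizable space $M$ with $\dim(M)\le p$.
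\end{proof}

Let $\mathcal Q$ be the set of symmetric $m\times m$ matrices whose eigenvalues lie in $[0,1]$ and which have the eigenvalue $1$ with multiplicity at least $m-c$. This set is compact, and $Q\mapsto\im Q$ is a field of codimension $\le c$ on it.

\begin{lemma}\label{lm:operator}
If $L$ is a field of codimension $\le c<m$ on a compactum $Z$, then there is a map $Q:Z\to\mathcal Q$ with $\im Q(z)\subset L(z)$ for every $z\in Z$.
\end{lemma}

\begin{proof}
By Michael's convex-valued selection theorem \cite{michael}, each vector in each $L(z)$ is the value at $z$ of a selection for $L$. Linear independence is an open condition and $Z$ is compact. Hence there are selections $w_1,\dots,w_l$ whose values at every point span a subspace of dimension at least $m-c$. This subspace is the image of the positive semidefinite matrix $G(z)=\sum_i w_i(z)w_i(z)^{\top}$. The $(m-c)$-th largest eigenvalue of $G(z)$ is positive and continuous in $z$, so it is bounded below by some $\lambda>0$. Let $Q(z)$ be the result of applying the function $t\mapsto\min\{t/\lambda,1\}$ to $G(z)$. Then $Q$ is continuous, $Q(z)\in\mathcal Q$, and $\im Q(z)=\im G(z)\subset L(z)$.
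\end{proof}

The set to be avoided is the complement of a N\"obeling space. Let $R\subset\R^m$ consist of the points with at least $p+c+1$ rational coordinates.

\begin{lemma}\label{lm:zsets}
Let $m>2(p+c)$, and let $E\subset\R^m$ be a plane of codimension at most $c$. Then:
\begin{enumerate}
\item[\emph{(a)}] $R\cap E$ is a $\sigma Z_p$-set in $E$.
\item[\emph{(b)}] If $F\subset\R^m$ is closed and $F\cap R=\emptyset$, then $F\cap E$ is a $Z_p$-set in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=\dim(E)\ge m-c$. The set $R\cap E$ is a countable union of planes of dimension at most $m-p-c-1\le e-p-1$. Each of them is a $Z_p$-set in $E$ by general position, which gives (a).

For (b), choose $e$ of the coordinates of $\R^m$ which form an affine coordinate system on $E$. In these coordinates, take the standard cubical grid of side $1/i$, where $i\in\N$. A point of its $p$-skeleton has at least $e-p\ge m-c-p\ge p+c+1$ rational coordinates, so this skeleton misses $F$. Every map of the $p$-cell into $E$ is a uniform limit of maps into such skeleta as $i\to\infty$.
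\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniform}]
Let $\T=\R^m/\Z^m$ have the quotient metric, and let $[w]\in\T$ denote the class of $w\in\R^m$. The set $R$ is $F_\sigma$ and invariant under $\Z^m$, so it is the full preimage of an $F_\sigma$-set $[R]\subset\T$. Apply Lemma \ref{lm:lift} to get $\tau=(\tau_1,\tau_2):M\to\T\times\mathcal Q$. For $a\in M$ and $F\subset\T$, put
\[
\varphi(a)=\im\tau_2(a)\quad\text{and}\quad
\psi_F(a)=\{w\in\R^m:\tau_1(a)+[w]\in F\}.
\]
The zero map is a selection for $\varphi$. By Lemma \ref{lm:zsets}(a) and Theorem \ref{th:gv}, applied with $\psi_{[R]}$, there is a selection $v_0$ for $\varphi$ such that $\|v_0\|\le1$ and the compact set
\[
F_0=\{\tau_1(a)+[v_0(a)]:a\in M\}
\]
misses $[R]$. By Lemma \ref{lm:zsets}(b), we may now apply Theorem \ref{th:gv} with $\psi_{F_0}$. This gives a selection $v_1$ for $\varphi$ such that $\|v_1\|\le1$ and the compact set
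\[
F_1=\{\tau_1(a)+[v_1(a)]:a\in M\}
\]
misses $F_0$. We show that $\kappa=\dist(F_0,F_1)>0$ is as required.

Let $Z$, $L$, $A$, $B$, $h$ and $\varepsilon$ be given, and take $Q$ from Lemma \ref{lm:operator}. There is a map $\ell:Z\to M$ with $\tau(\ell(z))=([h(z)/\varepsilon],Q(z))$ for all $z\in Z$. Choose $\chi:Z\to[0,1]$ equal to $0$ on $A$ and to $1$ on $B$, and set
\[
v=\varepsilon\big((1-\chi)\cdot(v_0\circ\ell)+\chi\cdot(v_1\circ\ell)\big).
\]
Then $v(z)\in\im Q(z)\subset L(z)$ and $\|v\|\le\varepsilon$. Moreover, $[(h+v)(z)/\varepsilon]$ lies in $F_0$ for $z\in A$, and in $F_1$ for $z\in B$. The projection $\R^m\to\T$ does not increase distances, so the estimate follows.
\end{proof}

\section{A construction of admissible maps}

A compactum is \emph{hereditarily indecomposable} if, of any two intersecting continua in it, one contains the other. A map $\beta:X\to\R$ on a compactum is a \emph{Bing map} if its fibres are hereditarily indecomposable. Let $\Pi_k$ be the compact space of all linear maps $\R^m\to\R^k$ whose matrices have orthonormal rows.

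Let $n,k,r$ be positive integers. A \emph{system of type $(n,k,r)$} consists of a compactum $X$ with $\dim(X)\le n$, a compact set $\Omega\subset\R$, and families
\[
f_\omega\in C(X,\R^{k-1}),\qquad \pi_\omega\in\Pi_k,\qquad\omega\in\Omega,
\]
which depend continuously on $\omega$ and satisfy the following conditions.
\begin{enumerate}
\item[(S1)] There is a Bing map $\beta:X\to\R$ which is constant on each fibre of each $f_\omega$.
\item[(S2)] For every non-degenerate continuum $C\subset X$, there are at most $r$ parameters $\omega$ for which $f_\omega|C$ is constant.
\item[(S3)] Either $\Omega$ is finite, or $r=1$.
\end{enumerate}
A map $g:X\to\R^m$ is \emph{admissible} if, for every $\omega\in\Omega$, the map $\pi_\omega\circ g$ is constant on each continuum on which $f_\omega$ is constant. The admissible maps form a closed linear subspace of $C(X,\R^m)$. The main result of this section says that this subspace is large, uniformly over all systems of a given type.

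\begin{theorem}\label{th:admissible}
Let $m>2(n+r+kr)$. Then there is $\gamma\in(0,1]$, depending only on $m,n,k,r$, with the following property. Given a system of type $(n,k,r)$, disjoint closed sets $A,B\subset X$, a map $g:X\to\R^m$ and $\varepsilon>0$, there is an admissible map $u$ such that
\[
\|u\|\le\varepsilon\quad\text{and}\quad
\dist\big((g+u)(A),(g+u)(B)\big)\ge\gamma\varepsilon .
\]
\end{theorem}

For the next two lemmas, fix a system and a map $\beta$ as in (S1). Let $\mathcal H$ be the set of all continua, points included, which lie in fibres of $\beta$. It is compact in the Hausdorff metric.

Fix also a \emph{Whitney map} $\mu$. This is a continuous function on the space of all continua in $X$ which vanishes on points and satisfies $\mu(C)<\mu(D)$ whenever $C\subsetneq D$. If $D$ is a continuum, $x\in D$ and $0\le t\le\mu(D)$, then there is a continuum $C$ with $x\in C\subset D$ and $\mu(C)=t$; see \cite{nadler} for these facts. By compactness, $\diam(C)\to0$ uniformly as $\mu(C)\to0$. For a constant $\beta$, the following decomposition is due to Kelley \cite{kelley}.

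\begin{lemma}\label{lm:whitney}
For every $t>0$ there is a map $q$ of $X$ onto a compactum $X_t$ such that:
\begin{enumerate}
\item[\emph{(a)}] Each fibre $C$ of $q$ belongs to $\mathcal H$ and has $\mu(C)\le t$.
\item[\emph{(b)}] Each $C\in\mathcal H$, with $\mu(C)\le t$, lies in a fibre of $q$. It is a fibre if $\mu(C)=t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H_t=\{C\in\mathcal H:\mu(C)\le t\}$. Call two points equivalent if some member of $\mathcal H_t$ contains both. Two intersecting members of $\mathcal H$ lie in the same fibre of $\beta$, so one contains the other. Hence we have an equivalence relation. It is closed because $\mathcal H_t$ is compact, so the quotient $X_t$ is a compactum. The members of $\mathcal H_t$ containing a point $x$ form a compact chain. The one on which $\mu$ is largest contains all the others, and therefore it is the class of $x$. This gives (a). Statement (b) follows from the definition of the relation and the strict monotonicity of $\mu$.
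\end{proof}

We have no bound on the dimension of $X_t$, so Theorem \ref{th:uniform} cannot be applied to $X_t$ itself. However, the restrictions imposed by large continua can be recorded in a space of dimension at most $r$.

\begin{lemma}\label{lm:field}
For every $t>0$ there are a compactum $N$ with $\dim(N)\le r$, a field $L$ of codimension $\le kr$ on $N$, and a map $\zeta:X_t\to N$ with the following property. If $f_\omega$ is constant on a continuum $D$ and $\mu(D)\ge t$, then
\[
L(\zeta(q(x)))\subset\ker\pi_\omega\quad\text{for every }x\in D.
\]
\end{lemma}

\begin{proof}
Consider the set
\[
W=\{(q(x),\omega):x\in C\in\mathcal H,\ \mu(C)=t,\ f_\omega|C\text{ is constant}\}\subset X_t\times\Omega .
\]
It is compact, being the image of a compact set of triples $(x,C,\omega)$. By Lemma \ref{lm:whitney}(b) and (S2), each $y\in X_t$ occurs in at most $r$ pairs $(y,\omega)\in W$.

If $D$ and $\omega$ are as in the statement, then $D\in\mathcal H$ by (S1). Every $x\in D$ lies in a continuum $C\subset D$ with $\mu(C)=t$, so $(q(x),\omega)\in W$. Thus it is enough to arrange that
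\begin{equation}\label{eq:W}
L(\zeta(y))\subset\ker\pi_\omega\quad\text{for every }(y,\omega)\in W.
\end{equation}

Suppose first that $\Omega$ is finite. No point belongs to more than $r$ of the closed sets $W_\omega=\{y:(y,\omega)\in W\}$. Hence these sets have open neighbourhoods $O_\omega$ with the same property. Take maps $\zeta_\omega:X_t\to[0,1]$ equal to $1$ on $W_\omega$ and to $0$ off $O_\omega$. Then $\zeta=(\zeta_\omega)$ takes values in the polyhedron $N\subset[0,1]^\Omega$ of points with at most $r$ non-zero coordinates. For $b\in N$, put
\[
L(b)=\bigcap\{\ker\pi_\omega:b_\omega=1\},
\]
the empty intersection being $\R^m$. The codimension of $L(b)$ is at most $kr$. Also, $L$ is l.s.c.\ because $L(b')\supset L(b)$ for all $b'$ near $b$. Clearly \eqref{eq:W} holds.

Suppose now that $r=1$. Then $W$ is the graph of a map from a closed subset of $X_t$ into $\Omega$. Extend it to a map $\zeta:X_t\to N$, where $N$ is a compact interval containing $\Omega$. Put $L(b)=\ker\pi_b$ for $b\in\Omega$, and $L(b)=\R^m$ otherwise. Since $\Omega$ is closed and $\ker\pi_b$ depends continuously on $b\in\Omega$, the mapping $L$ is l.s.c. Again \eqref{eq:W} holds.
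\end{proof}

\begin{proof}[Proof of Theorem \ref{th:admissible}]
Take $\kappa$ from Theorem \ref{th:uniform} for $p=n+r$ and $c=kr$, and let $\gamma=\min\{\kappa/2,1\}$. Choose a finite cover $\mathcal U$ of $X$ by non-empty open sets such that no point lies in more than $n+1$ members, no member meets both $A$ and $B$, and $\diam g(U)\le\kappa\varepsilon/4$ for every $U\in\mathcal U$.

Next, choose $t>0$ so small that every fibre of $q:X\to X_t$ lies in a member of $\mathcal U$. The sets
\[
U^{\#}=\{y\in X_t:q^{-1}(y)\subset U\},\qquad U\in\mathcal U,
\]
form an open cover of $X_t$, and no point lies in more than $n+1$ of them. A subordinate partition of unity defines a map $\xi:X_t\to P$, where $P$ is the $n$-skeleton of the simplex with vertex set $\mathcal U$. Let $h:P\to\R^m$ be affine on simplices and send each vertex $U$ to a point of $g(U)$. A vertex $U$ has positive weight in $\xi(q(x))$ only if $x\in U$. Consequently,
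\begin{equation}\label{eq:nerve}
\|h\circ\xi\circ q-g\|\le\kappa\varepsilon/4
\quad\text{and}\quad
\xi(q(A))\cap\xi(q(B))=\emptyset .
\end{equation}

For this $t$, take $N$, $L$ and $\zeta$ from Lemma \ref{lm:field}. Put $Z=P\times N$, so that $\dim(Z)\le n+r$, and let $\eta=(\xi,\zeta)\circ q:X\to Z$. Regard $h$ and $L$ as defined on $Z$ by means of the two projections. The compact sets $\eta(A)$ and $\eta(B)$ are disjoint. By Theorem \ref{th:uniform}, there is a selection $v:Z\to\R^m$ for $L$ with $\|v\|\le\varepsilon$ and
\[
\dist\big((h+v)(\eta(A)),(h+v)(\eta(B))\big)\ge\kappa\varepsilon .
\]
Let $u=v\circ\eta$. Then $\|u\|\le\varepsilon$ and, by \eqref{eq:nerve}, the distance between $(g+u)(A)$ and $(g+u)(B)$ is at least $\kappa\varepsilon/2$.

It remains to check that $u$ is admissible. Let $f_\omega$ be constant on a continuum $D$, so that $D\in\mathcal H$. If $\mu(D)\le t$, then $q$ is constant on $D$, and hence so is $u$. If $\mu(D)>t$, then $u(D)\subset\ker\pi_\omega$ by Lemma \ref{lm:field}. In both cases $\pi_\omega\circ u$ is constant on $D$.
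\end{proof}

The following consequence is the form in which the uniformity will be used.

\begin{corollary}\label{cr:modulus}
Let $m>2(n+r+kr)$, let $(K,d)$ be a compact metric space, and let $\varepsilon>0$. Then there is $\delta=\delta(K,\varepsilon)>0$, the same for all systems of type $(n,k,r)$, with the following property. For every admissible map $g$ and every map $\rho:X\to K$, there is an admissible map $g'$ such that $\|g'-g\|\le\varepsilon$ and
\[
|g'(x)-g'(x')|<\delta\quad\text{implies}\quad d(\rho(x),\rho(x'))<\varepsilon .
\]
\end{corollary}

\begin{proof}
By compactness, there are pairs $(A_i,B_i)$, $1\le i\le l$, of disjoint closed subsets of $K$ such that the sets $A_i\times B_i$ cover $\{(a,b):d(a,b)\ge\varepsilon\}$. Put $\alpha_1=\varepsilon/2$, $\alpha_{i+1}=\gamma\alpha_i/8$ and $\delta=\gamma\alpha_l/2$.

Starting with $g$, apply Theorem \ref{th:admissible} $l$ times. At the $i$-th step use the sets $\rho^{-1}(A_i)$, $\rho^{-1}(B_i)$ and the number $\alpha_i$. The resulting map $g'$ is admissible, and $\|g'-g\|\le\sum_i\alpha_i\le\varepsilon$. The steps after the $i$-th change the map by at most $2\alpha_{i+1}=\gamma\alpha_i/4$ in total. Hence the images of $\rho^{-1}(A_i)$ and $\rho^{-1}(B_i)$ under $g'$ are at distance at least $\gamma\alpha_i/2\ge\delta$.
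\end{proof}

\section{Proof of Theorem \ref{th:main}}

A map on a compactum is \emph{light} if it is constant on no non-degenerate continuum. We use three classical facts about a compactum $X$, see \cite{engelking,hw,kur}.
\begin{enumerate}
\item[(D1)] $\dim(X)<k$ if and only if, for each $z\in\R^k$, the maps missing $z$ are dense in $C(X,\R^k)$.
\item[(D2)] If $X$ has a light map into $\R^k$, then $\dim(X)\le k$.
\item[(D3)] If $\dim(X)\le k$, then the light maps form a dense $G_\delta$-set in $C(X,\R^k)$.
\end{enumerate}
One more lemma connects admissible maps with removability. Note that every plane of codimension $k$ in $\R^m$ has the form $\pi^{-1}(z)$, where $\pi\in\Pi_k$ and $z\in\R^k$.

\begin{lemma}\label{lm:unstable}
Let $z\in\R^k$.
\begin{enumerate}
\item[\emph{(a)}] If $g$ is admissible for a system of type $(n,k,r)$, then each $\pi_\omega\circ g$ is a uniform limit of maps missing $z$.
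\item[\emph{(b)}] If $Y\subset\R^m$ is compact, $\pi\in\Pi_k$, and $\pi|Y$ is a uniform limit of maps missing $z$, then $Y$ is removable from $\pi^{-1}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to X'\to\R^{k-1}$ be the monotone-light factorization of $f_\omega$. Thus $X'$ is the compactum whose points are the components of the fibres of $f_\omega$. By (D2), $\dim(X')\le k-1$. Since $g$ is admissible, $\pi_\omega\circ g$ factors through $X'$, and (a) follows from (D1).

For (b), let $w:Y\to\R^k\setminus\{z\}$ be a map, and put $e(y)=y+\pi^{\top}(w(y)-\pi(y))$. Then $\pi(e(y))=w(y)\ne z$ and $|e(y)-y|=|w(y)-\pi(y)|$.
\end{proof}

We turn to Theorem \ref{th:main}. We will use systems of type $(n,2,n-1)$, for which the hypothesis of Corollary \ref{cr:modulus} reads $m>8n-6$.

\medskip\noindent\textbf{Step 1: the constants.}
By a theorem of Bing \cite{bing}, there is a hereditarily indecomposable continuum $X$ with $\dim(X)=n$. By (D1), there are a map $\rho_0:X\to\R^n$ and $\theta_0>0$ such that
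\begin{equation}\label{eq:stable}
0\in w(X)\quad\text{whenever } w\in C(X,\R^n)\text{ and }\|w-\rho_0\|<\theta_0 .
\end{equation}
Let $K_0=\rho_0(X)$, let $\sphere^1\subset\R^2$ be the unit circle, and give $K_j=K_0\times(\sphere^1)^j$ the maximum metric. Using Corollary \ref{cr:modulus}, define
\[
\varepsilon_1=1,\qquad \delta_j=\delta(K_j,\varepsilon_j),\qquad
\varepsilon_{j+1}=\min\{\varepsilon_j/2,\ \delta_j/8\}.
\]
Fix a dense sequence $(\pi_j,z_j)$, $j\ge1$, in $\Pi_2\times\R^2$. This space has no isolated points, so every tail of the sequence is dense too.

\medskip\noindent\textbf{Step 2: finitely many planes.}
Fix $s\ge n$. By (D3) and the Baire theorem, there are $f_1,\dots,f_s\in C(X,\R)$ any $n$ of which form a light map into $\R^n$. Together with $\pi_1,\dots,\pi_s$, they constitute a system of type $(n,2,n-1)$, in which $\beta$ is a constant map.

We define admissible maps $g_0,\dots,g_s$ and maps $\rho_1,\dots,\rho_s:X\to\sphere^1$, beginning with $g_0=0$. Given $g_{j-1}$, use Lemma \ref{lm:unstable}(a) to find $w_j:X\to\R^2\setminus\{z_j\}$ with $\|w_j-\pi_j\circ g_{j-1}\|\le\varepsilon_j$, and put
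\[
\rho_j=\frac{w_j-z_j}{|w_j-z_j|}.
\]
Then apply Corollary \ref{cr:modulus} to $g_{j-1}$, the map $(\rho_0,\dots,\rho_j):X\to K_j$ and the number $\varepsilon_j$. Call the resulting admissible map $g_j$.

For $1\le j\le s$, the choice of the constants gives
\[
\|g_s\|\le2,\qquad \|g_s-g_{j-1}\|\le2\varepsilon_j,\qquad \|g_s-g_j\|\le\delta_j/4 .
\]
Hence, for all $x,x'\in X$ and $1\le j\le s$,
\begin{gather}
|g_s(x)-g_s(x')|<\delta_j/2\quad\text{implies}\quad
\max_{0\le i\le j}|\rho_i(x)-\rho_i(x')|<\varepsilon_j,\label{eq:inverse}\\
\dist\big(\pi_j(g_s(x))-z_j,\ [0,\infty)\cdot\rho_j(x)\big)\le3\varepsilon_j .\label{eq:ray}
\end{gather}
For $j>s$, let $\rho_j:X\to\sphere^1$ be a constant map. Collect all these maps into
\[
G_s=(g_s,\rho_0,\rho_1,\rho_2,\dots):X\to T,
\]
where $T$ is the compactum $\{y\in\R^m:|y|\le2\}\times K_0\times(\sphere^1)^{\N}$. The maps $g_j$ and $\rho_j$, $j\ge1$, depend on $s$. The map $\rho_0$ and the numbers $\varepsilon_j$, $\delta_j$ do not.

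\medskip\noindent\textbf{Step 3: the limit.}
Some subsequence of the sets $G_s(X)$ converges in the Hausdorff metric to a compact set $\Gamma\subset T$. From now on $s$ runs through this subsequence. Let $Y\subset\R^m$ be the projection of $\Gamma$ to the first factor.

Suppose two points of $\Gamma$ have the same first coordinate, and fix $j$. They are limits of points $G_s(x_s)$ and $G_s(x_s')$, and $|g_s(x_s)-g_s(x'_s)|<\delta_j/2$ for all large $s$. By \eqref{eq:inverse}, their projections to $K_j$ are at distance at most $\varepsilon_j$. This holds for every $j$, and $\varepsilon_j\to0$, so the two points coincide. Thus the projection $\Gamma\to Y$ is a homeomorphism, and
\[
\Gamma=\{(y,\sigma_0(y),\sigma_1(y),\dots):y\in Y\}
\]
for some maps $\sigma_0:Y\to K_0$ and $\sigma_j:Y\to\sphere^1$, $j\ge1$. The distance from a point $a\in\R^2$ to the ray through $b\in\sphere^1$ is continuous in $(a,b)$. Therefore \eqref{eq:ray} yields
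\begin{equation}\label{eq:raylimit}
\dist\big(\pi_j(y)-z_j,\ [0,\infty)\cdot\sigma_j(y)\big)\le3\varepsilon_j,
\qquad y\in Y,\ j\ge1 .
\end{equation}

\medskip\noindent\textbf{Step 4: $\dim(Y)\ge n$.}
Let $\mathrm{pr}:T\to K_0\subset\R^n$ be the projection. If $\dim(\Gamma)<n$, then (D1) gives a map $w:\Gamma\to\R^n\setminus\{0\}$ with $|w-\mathrm{pr}|<\theta_0$ on $\Gamma$. It extends, with both properties, over a neighbourhood of $\Gamma$ in $T$. This neighbourhood contains $G_s(X)$ for large $s$. Then $w\circ G_s$ misses $0$ and is within $\theta_0$ of $\mathrm{pr}\circ G_s=\rho_0$, contrary to \eqref{eq:stable}. So $\dim(Y)=\dim(\Gamma)\ge n$.

\medskip\noindent\textbf{Step 5: removability.}
Let $\pi\in\Pi_2$, $z\in\R^2$ and $\theta>0$, and write $a(y)=\pi(y)-z$. Choose $j$ such that $3\varepsilon_j<\theta$ and
\[
|a(y)-(\pi_j(y)-z_j)|<\theta\quad\text{for every }y\in Y.
\]
By \eqref{eq:raylimit}, for each $y\in Y$ there is $\lambda\ge0$ with $|a(y)-\lambda\sigma_j(y)|<2\theta$. Then $\lambda$ differs from $|a(y)|$ by less than $2\theta$. It follows that the map
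\[
w(y)=z+\big(|a(y)|+\theta\big)\,\sigma_j(y),\qquad y\in Y,
\]
is within $5\theta$ of $\pi|Y$. It misses $z$. By Lemma \ref{lm:unstable}(b), $Y$ is removable from every plane of codimension two, and hence from every plane of larger codimension.

Finally, $n\le\dim(Y)\le m$. By the inductive definition of dimension, $Y$ has a closed subset of dimension exactly $n$. Removability passes to closed subsets, so Theorem \ref{th:main} is proved.\qed

\section{Bing maps and embeddings}

The limit in Section 4 need not be homeomorphic to $X$. To keep the topological type, we use the other alternative in (S3) and treat all directions in a single system.

Three category theorems are needed. The first, due to Krasinkiewicz \cite{kras} and Levin \cite{levin}, says that the Bing maps form a dense $G_\delta$-set in $C(X,\R)$ for every compactum $X$. The second is the Kuratowski--Ulam theorem: a comeagre subset of a product of two Polish spaces has comeagre sections over a comeagre subset of the first factor. The third is Mycielski's theorem: if $E$ is a non-empty Polish space without isolated points and $\mathcal R\subset E\times E$ is comeagre, then $E$ contains a Cantor set all of whose pairs of distinct points lie in $\mathcal R$. For the last two, see \cite[8.41 and 19.1]{kechris}.

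\begin{proof}[Proof of Theorem \ref{th:embed}]
We may assume that $X\ne\emptyset$. Put $d=\lfloor n/2\rfloor$, $k=d+2$ and $E=C(X,\R^d)$. Since $1+2d\ge n$, it follows from (D3) that the triples $(\beta,e,e')$ which form a light map $X\to\R^{1+2d}$ are comeagre in $C(X,\R)\times E\times E$. The three theorems above now provide a Bing map $\beta$ and a Cantor set $\{e_\omega:\omega\in\Omega\}\subset E$ such that
\begin{equation}\label{eq:light}
(\beta,e_\omega,e_{\omega'})\ \text{ is light whenever }\omega\ne\omega'.
\end{equation}
Here $\Omega\subset\R$ is the standard Cantor set, and $\omega\mapsto e_\omega$ is an embedding.

Let $f_\omega=(\beta,e_\omega):X\to\R^{k-1}$, and let $\omega\mapsto\pi_\omega$ be a map of $\Omega$ onto the compactum $\Pi_k$. Condition (S1) is clear, and \eqref{eq:light} gives (S2) with $r=1$. So we have a system of type $(n,k,1)$. Theorem \ref{th:admissible} applies to it because
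\[
2(n+1+k)\le3n+6<m .
\]

Let $\mathcal G$ be the Banach space of admissible maps. Take countably many pairs $(A_i,B_i)$ of disjoint closed subsets of $X$ such that the sets $A_i\times B_i$ cover the complement of the diagonal in $X\times X$. Each set
\[
\{g\in\mathcal G:g(A_i)\cap g(B_i)=\emptyset\}
\]
is open in $\mathcal G$, and it is dense by Theorem \ref{th:admissible}. By the Baire theorem, $\mathcal G$ contains an embedding $g$.

Every $\pi\in\Pi_k$ is one of the maps $\pi_\omega$. Since $g$ is a homeomorphism onto $g(X)$, Lemma \ref{lm:unstable}(a) shows that $\pi|g(X)$ is a uniform limit of maps missing any given point. By Lemma \ref{lm:unstable}(b), $g(X)$ is removable from every plane of codimension $k$, and hence from every plane of larger codimension.
\end{proof}

Together with the theorem of \cite{dlr} on $2$-cells and the remark on hyperplanes in the Introduction, this decides the conjecture for cells.

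\begin{corollary}\label{cr:cells}
For $n\ge1$, the following are equivalent:
\begin{enumerate}
\item[\emph{(a)}] Every topological $n$-cell in a Euclidean space is non-removable from some plane of codimension $n$.
\item[\emph{(b)}] $n\le2$.
\end{enumerate}
\end{corollary}

\noindent\textbf{Remark.} By \cite{dlr}, a compactum containing a $2$-cell has no embedding as in Theorem \ref{th:main}. Hence the codimension in Theorem \ref{th:embed} is optimal for $n=2$ and $n=3$. We do not know whether it can be lowered to $3$ for all $n$. No claim of optimality is made for the ambient dimensions $8n-5$ and $3n+7$.

\begin{thebibliography}{99}

\bibitem{alex} P. Alexandroff, \emph{Dimensionstheorie. Ein Beitrag zur Geometrie der abgeschlossenen Mengen}, Math. Ann. \textbf{106} (1932), 161--238.

\bibitem{ad} F. D. Ancel and T. Dobrowolski, \emph{On the Sternfeld--Levin counterexamples to a conjecture of Chogoshvili--Pontrjagin}, Topology Appl. \textbf{80} (1997), 7--19.

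\bibitem{bing} R. H. Bing, \emph{Higher-dimensional hereditarily indecomposable continua}, Trans. Amer. Math. Soc. \textbf{71} (1951), 267--273.

\bibitem{chog} G. Chogoshvili, \emph{On a theorem in the theory of dimensionality}, Compositio Math. \textbf{5} (1938), 292--298.

\bibitem{dlr} T. Dobrowolski, M. Levin and L. R. Rubin, \emph{Certain $2$-stable embeddings}, Topology Appl. \textbf{80} (1997), 81--90.

\bibitem{dran} A. N. Dranishnikov, \emph{On Chogoshvili's conjecture}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2155--2160.

\bibitem{engelking} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem{gv} V. Gutev and V. Valov, \emph{Dense families of selections and finite-dimensional spaces}, Set-Valued Anal. \textbf{11} (2003), 373--391.

\bibitem{hw} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton Univ. Press, Princeton, 1941.

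\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{kelley} J. L. Kelley, \emph{Hyperspaces of a continuum}, Trans. Amer. Math. Soc. \textbf{52} (1942), 22--36.

\bibitem{kras} J. Krasinkiewicz, \emph{On mappings with hereditarily indecomposable fibers}, Bull. Polish Acad. Sci. Math. \textbf{44} (1996), 147--156.

\bibitem{kur} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, New York, 1968.

\bibitem{levin} M. Levin, \emph{Bing maps and finite-dimensional maps}, Fund. Math. \textbf{151} (1996), 47--52.

\bibitem{ls} M. Levin and Y. Sternfeld, \emph{Monotone basic embeddings of hereditarily indecomposable continua}, Topology Appl. \textbf{68} (1996), 241--249.

\bibitem{mard} S. Marde\v si\'c, \emph{On covering dimension and inverse limits of compact spaces}, Illinois J. Math. \textbf{4} (1960), 278--291.

\bibitem{michael} E. Michael, \emph{Continuous selections I}, Ann. of Math. \textbf{63} (1956), 361--382.

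\bibitem{nadler} S. B. Nadler, Jr., \emph{Hyperspaces of Sets}, Marcel Dekker, New York, 1978.

\bibitem{stern} Y. Sternfeld, \emph{Stability and dimension---a counterexample to a conjecture of Chogoshvili}, Trans. Amer. Math. Soc. \textbf{340} (1993), 243--251.

\end{thebibliography}

\end{document}
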